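# Asymptotic Fluctuations and Full Limiting Law of Quantum Walk on Cycles with General U(2) Coin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limiting distribution and the asymptotic coin state of a quantum walk on the $N$-cycle are time averages. We determine the whole probability law behind these averages. For every $U(2)$ coin without zero entries, we prove that the quasi-energies are rationally independent apart from their symmetries and a finite set that does not depend on $N$. For large cycles the fluctuations are Gaussian. Unless one coin phase is a Liouville multiple of $\pi$, every moment reaches its Gaussian value in a time polynomial in $N$. As examples, we calculate the laws of the entanglement temperature and of the site probabilities, and we show that 7 is the only odd prime length at which the Hadamard walk has accidental resonances.

## I. Introduction

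Quantum walks (QW) go back to Aharonov, Davidovich and Zagury [1]. On a finite graph the state of a QW keeps oscillating, so its long-time behavior is usually described by averages over time.

For quantum walk on cycles (QWC), the averaged position distribution was found for the Hadamard coin in [2, 3] and for a general coin with swapping shift in [4]. Kumar and Sabri [5] recently characterized its equidistribution for all homogeneous one-dimensional walks of finite range. The coin state defines an entanglement temperature [6], studied on cycles in [7]. Moradi and Annabestani [8] obtained both averages for a general $U(2)$ coin and an arbitrary initial state.

Much less is known beyond the mean. Inui, Konishi, Konno and Soshi [9] calculated the temporal variance of the site probabilities for the Hadamard walk on odd cycles. They used a list of four-term coincidences among eigenphases, without proving it complete. For free fermions, Campos Venuti and Zanardi [10] derived Gaussian temporal fluctuations by assuming rational independence of the energies. Mark et al. [11] describe late-time states by independent random phases under a similar assumption. The random-phase picture used below comes from these works. We know of no earlier proof of the independence assumption for QWC.

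In this paper we prove it, up to finitely many exceptions that really occur. This gives the limiting law of the state for every $N$ and every initial state, and the two main results of [8] become first moments of that law. We then treat finite time windows, about which independence alone says nothing. The main outside tools are theorems of Dvornicich and Zannier [12] and of Habegger [13].

Section II sets up the walk and states the general results. Section III applies them to A) entanglement temperature, B) position distribution and C) Hadamard walk on prime cycles. The proofs are in the appendices.

## II. Quantum Walk on Cycles

One step on $\mathbb C^2\otimes\mathbb C^N$, $N\ge3$, is $U=S(\Gamma\otimes I)$, where $S|j,x\rangle=|j,x+(-1)^j\rangle$. Up to a global phase, which we drop,

$$\Gamma=\begin{pmatrix}ae^{i\zeta}&be^{i\xi}\\-be^{-i\xi}&ae^{-i\zeta}\end{pmatrix},\qquad a=\cos\theta,\quad b=\sin\theta .$$

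We assume $0<\theta<\pi/2$ throughout. This omits only diagonal coins, which give free motion, and antidiagonal coins, for which $U^2$ is a scalar. The Hadamard coin has $\theta=\pi/4$ and $\zeta=\xi=\pi/2$.

Let $\Psi_t(x)\in\mathbb C^2$ be the amplitude at site $x$, and let $P_t(x)=\|\Psi_t(x)\|^2$. Put $\omega_k=2\pi k/N$ and $\psi_k=N^{-1/2}\sum_xe^{-i\omega_kx}\Psi_0(x)$. With $D=e^{i(\xi-\zeta)\sigma_z/2}$, the matrices

$$\tau_1=D\sigma_yD^{-1},\qquad \tau_2=-D(b\sigma_x+a\sigma_z)D^{-1},\qquad \tau_3=-i\tau_1\tau_2$$

obey the Pauli relations. The $k$-th Fourier block of $U$ is $e^{-i\omega_k\sigma_z}\Gamma=V(\omega_k-\zeta)$, where

$$V(q)=a\cos q+i(b\cos q\,\tau_1+\sin q\,\tau_2).$$

Note that $V(q+\pi)=-V(q)$. For $|p|\le\pi/2$ we have $V(p)=e^{i\alpha\,\mathbf n\cdot\boldsymbol\tau}$, with

$$\alpha(p)=\arccos(a\cos p),\qquad \mathbf n=(\cos\nu,\sin\nu,0),\qquad \nu(p)=\arctan\frac{\tan p}{b}.$$

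Write $\omega_k-\zeta=p_k+\pi j_k$ with $p_k\in(-\pi/2,\pi/2]$, and put $\alpha_k=\alpha(p_k)$, $\mathbf n_k=\mathbf n(p_k)$. Then

$$\Psi_t(x)=N^{-1/2}\sum_k e^{i\omega_kx}(-1)^{j_kt}\,e^{it\alpha_k\mathbf n_k\cdot\boldsymbol\tau}\psi_k. \tag{1}$$

Let $M=N$ for odd $N$ and $M=N/2$ for even $N$. The $p_k$ run $N/M$ times through the $M$-point set

$$\mathcal P_N=\left(\tfrac{\pi}{M}\mathbb Z-\zeta\right)\cap\left(-\tfrac\pi2,\tfrac\pi2\right].$$

We call $\mathcal A_N=\alpha(\mathcal P_N)$ the set of *quasi-energies*, and put $\mathcal A=\bigcup_N\mathcal A_N$. Since $\alpha(p)=\alpha(p')$ exactly when $p=\pm p'$, there are two cases.

- If $2M\zeta/\pi\notin\mathbb Z$, we call $N$ *asymmetric*. Then $|\mathcal A_N|=M$.
- If $2M\zeta/\pi\in\mathbb Z$, we call $N$ *symmetric*. Then $\mathcal P_N\setminus\{\pi/2\}$ is invariant under $p\mapsto-p$, and $|\mathcal A_N|=M/2+O(1)$.

For the Hadamard coin every $N$ is symmetric, even though the spectrum is simple for odd $N$.

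Write the reduced coin state as $\rho_c(t)=\frac12(I+\mathbf r(t)\cdot\boldsymbol\tau)$. Each block rotates the vector $\mathbf w_k=\langle\psi_k|\boldsymbol\tau|\psi_k\rangle$ about $\mathbf n_k$ by $-2\alpha_k$ per step. Hence

$$\mathbf r(t)=\bar{\mathbf r}+\sum_{\alpha\in\mathcal A_N}(\mathbf u_\alpha\cos2t\alpha+\mathbf v_\alpha\sin2t\alpha), \tag{2}$$

where

$$\bar{\mathbf r}=\sum_k(\mathbf n_k\cdot\mathbf w_k)\mathbf n_k,\qquad \mathbf u_\alpha=\sum_{\alpha_k=\alpha}\big[\mathbf w_k-(\mathbf n_k\cdot\mathbf w_k)\mathbf n_k\big],\qquad \mathbf v_\alpha=-\sum_{\alpha_k=\alpha}\mathbf n_k\times\mathbf w_k .$$

The means of $\mathbf r(t)$ and $P_t(x)$ depend only on which eigenvalues coincide. Their laws depend on all integer relations among the quasi-energies.

**Theorem 1:** For each coin there is a finite set $\mathcal E\subset\mathcal A$ with the following property. If a finite sum $\sum_{\alpha\in\mathcal A}m_\alpha\alpha$ with integer coefficients lies in $\pi\mathbb Q$, then $m_\alpha=0$ for every $\alpha\notin\mathcal E$. If $a$ is transcendental over $\mathbb Q(e^{i\zeta})$, one can take $\mathcal E\subset\{\pi/2\}$.

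**Corollary 1:** Fix any $N$ and any initial state. Let $t$ be uniform on $\{0,\dots,T-1\}$ and let $T\to\infty$. Then $t\bmod2$ and the angles $t\alpha\bmod2\pi$, $\alpha\in\mathcal A_N$, converge jointly in law. In the limit, the angles with $\alpha\notin\mathcal E$ are independent and uniform. They are also independent of the remaining variables, which have the Haar law of the closed group generated by their value at $t=1$.

Substituting these angles in (1) and (2) gives the limiting law of the state. In particular, for $\mathbf h\in\mathbb R^3$,

$$\lim_{T\to\infty}\mathbb E\,e^{i\mathbf h\cdot(\mathbf r(t)-\bar{\mathbf r})}=\Xi_N(\mathbf h)\prod_{\alpha\in\mathcal A_N\setminus\mathcal E}J_0\!\left(\sqrt{(\mathbf h\cdot\mathbf u_\alpha)^2+(\mathbf h\cdot\mathbf v_\alpha)^2}\right), \tag{3}$$

where $\Xi_N$ is the characteristic function of the at most $|\mathcal E|$ exceptional terms of (2).

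Both statements are proved in Appendix A. The means of $\rho_c$ and $P_t(x)$ under this law are the quantities calculated in Corollaries 1 and 2 of [8].

We now let $N$ grow. The notation $T=\infty$ means that the limit $T\to\infty$ is taken first.

**Theorem 2:** Fix a coin, an integer $n\ge1$ and numbers $C_0,\varepsilon>0$. Suppose that $N\|\psi_k\|^2\le C_0$ for all $k$. Consider either of the following families of random variables.

- (a) The components of $\sqrt M(\mathbf r(t)-\bar{\mathbf r})$, with $t$ uniform in $\{0,\dots,T-1\}$.
- (b) The real and imaginary parts of the components of $\sqrt M\,\Psi_t(x)$ at all sites $x$, with $t$ uniform among the times of one fixed parity in $\{0,\dots,T-1\}$.

Compare it with the centered Gaussian family whose covariance is obtained by replacing the angles $t\alpha$, $\alpha\in\mathcal A_N$, by independent uniform angles. Every joint moment of order $n$ differs from the Gaussian one by at most $CN^{-1/2+\varepsilon}$, in each of these cases:

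1. $T=\infty$;
2. $T\ge N^\lambda$ and $\zeta/\pi$ is not a Liouville number.

The constants $C$ and $\lambda$ depend only on the coin, $n$, $C_0$ and $\varepsilon$.

The proof is in Appendix B. Case 2 includes all rational $\zeta/\pi$, hence all real coins. The condition on $\psi_k$ holds with $C_0=L$ for any state supported on $L$ sites, however far apart. It therefore covers the non-local states of [8]. For family (a) the Gaussian covariance is

$$\frac M2\sum_{\alpha\in\mathcal A_N}\left(\mathbf u_\alpha\mathbf u_\alpha^{\mathsf T}+\mathbf v_\alpha\mathbf v_\alpha^{\mathsf T}\right). \tag{4}$$

Call the time windows *long* if $T=\infty$, or if $\zeta/\pi$ is not Liouville and $\log T/\log N\to\infty$. For long windows all moments are asymptotically Gaussian.

This growth condition is necessary. For a localized initial state, $|\mathbf r(0)-\bar{\mathbf r}|$ stays bounded away from zero, by Corollary 2 below. The single time $t=0$ then contributes order $M^n/T$ to $\mathbb E|\sqrt M(\mathbf r-\bar{\mathbf r})|^{2n}$. So some moment diverges along any sequence on which $T$ is polynomially bounded.

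## III. Examples

In subsections A and B the walker starts at site 0 with coin state $\chi$. Put

$$r_j=\langle\chi|\tau_j|\chi\rangle,\quad c=\frac b{1+b},\quad s=\frac1{1+b},\quad m=\frac{cs}2,\quad R=\sqrt{c^2r_1^2+s^2r_2^2}.$$

We let $N\to\infty$ through asymmetric values only, or through symmetric values only, with long windows. Corollaries 2 and 3 are proved in Appendix C.

### A. Fluctuations of Entanglement Temperature

**Corollary 2:** The mean $\bar{\mathbf r}$ tends exponentially fast to $\mathbf r_\infty=(cr_1,sr_2,0)$. The vector $\sqrt M(\mathbf r(t)-\mathbf r_\infty)$ converges, in law and with all moments, to a centered Gaussian vector $\mathbf Z$. For asymmetric $N$ its covariance is

$$\Sigma=\frac12\begin{pmatrix}(s-m)r_1^2+mr_2^2+sr_3^2&2mr_1r_2&0\\2mr_1r_2&mr_1^2+(c-m)r_2^2+cr_3^2&0\\0&0&sr_1^2+cr_2^2+r_3^2\end{pmatrix},$$

and for symmetric $N$ it is

$$\Sigma=\begin{pmatrix}(s-m)r_1^2&mr_1r_2&sr_1r_3\\mr_1r_2&(c-m)r_2^2+cr_3^2&0\\sr_1r_3&0&cr_2^2+r_3^2\end{pmatrix}.$$

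The entanglement temperature $T_E$ of [6–8], with energy scale $E_0$, is given by $E_0/T_E=\operatorname{artanh}|\mathbf r|$. We apply this to the instantaneous state. If $R>0$, linearization gives

$$\sqrt M\left(\frac{E_0}{T_E(t)}-\operatorname{artanh}R\right)\Rightarrow\mathcal N\!\left(0,\ \frac{\mathbf r_\infty^{\mathsf T}\Sigma\,\mathbf r_\infty}{R^2(1-R^2)^2}\right).$$

If $R=0$, the averaged state has infinite temperature, while $T_E(t)/(E_0\sqrt M)\Rightarrow1/|\mathbf Z|$. So at these hottest points the temperature at a typical time is finite and of order $\sqrt N$.

### B. Position Distribution at a Typical Time

At each time the walker is confined to $M$ *accessible* sites. These are all sites for odd $N$, and the sites with the parity of $t$ for even $N$. Let $\Delta(t)$ be the total variation distance between $P_t$ and the uniform distribution on them.

**Corollary 3:** Fix the parity of $t$. Let $x$ be an accessible site with $\operatorname{dist}(x,M\mathbb Z)\to\infty$. Then $MP_t(x)$ converges, in law and with all moments, to a variable $Y$ of mean 1. For asymmetric $N$,

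$$Y=\lambda_+X_++\lambda_-X_-,\qquad\lambda_\pm=\frac{1\pm R}2, \tag{5}$$

where $X_\pm$ are independent exponential variables of mean 1. For symmetric $N$,

$$Y=(g_0+r_2g_2)^2+(g_1+r_3g_2)^2+r_1^2g_2^2, \tag{6}$$

where $g_0,g_1,g_2$ are independent centered real Gaussians of variances $\frac12,\frac c2,\frac s2$. In both cases $\Delta(t)\to\frac12\mathbb E|Y-1|>0$ in probability.

Thus the instantaneous distribution stays a fixed distance from uniform at almost all times. In the asymmetric case $\lambda_\pm$ are the eigenvalues of the asymptotic coin state, so the position statistics are fixed by the entanglement temperature alone. Integrating the density of (5) gives

$$\Delta(t)\to\frac{\lambda_+^2e^{-1/\lambda_+}-\lambda_-^2e^{-1/\lambda_-}}{\lambda_+-\lambda_-},$$

which is read as $2e^{-2}$ at $R=0$. In the symmetric case with $R=0$, the variable (6) is exponential and the limit is $e^{-1}$.

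The starting site behaves differently. For the Hadamard walk on odd cycles, Appendix C shows that $NP_t(0)$ tends to $Z_1^2+cZ_2^2$ at even times and to $sZ_1^2$ at odd times, where $Z_1,Z_2$ are independent standard Gaussians. Here $c=\sqrt2-1$ and $s=2-\sqrt2$. The equal mixture of the two laws has variance

$$\tfrac12\left[(1+c)^2+2+2c^2+3s^2\right]-1=13-8\sqrt2 ,$$

which is the constant found in [9].

### C. Hadamard Walk on Prime Cycles

For the Hadamard coin and odd $N$, the quasi-energies are $\pi/2$ and

$$\beta_j=\arccos\frac{\sin(\pi j/N)}{\sqrt2},\qquad 1\le j\le\frac{N-1}2 .$$

**Theorem 3:** If $N\ne7$ is an odd prime, then $\pi,\beta_1,\dots,\beta_{(N-1)/2}$ are linearly independent over $\mathbb Q$. For $N=7$, with $\phi=\arccos\frac34$,

$$2\beta_1=\frac{4\pi}7+\phi,\qquad2\beta_2=\frac{6\pi}7-\phi,\qquad2\beta_3=\frac{2\pi}7+\phi .$$

The proof is in Appendix D. On every odd prime cycle other than the 7-cycle, the law in Corollary 1 is therefore completely explicit. The 7-cycle shows that the set $\mathcal E$ cannot be removed from Theorem 1.

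## IV. Conclusion

We have replaced the time averages of [8] by the full limiting law of QWC, for every coin without zero entries and every initial state (**Theorem 1** and **Corollary 1**). We have also shown that each moment becomes Gaussian in polynomial time (**Theorem 2**). Three points remain open. We do not list $\mathcal E$ for a general coin. The exponent $\lambda$ is not explicit. When $\zeta/\pi$ is a Liouville number, we treat only $T=\infty$.

## Appendix A: Proving independence of quasi-energies

**Lemma A1:** Let $K$ be a field of characteristic zero. For $1\le j\le n$, let $\Lambda_j$ be a root of $X^2-2c_jX+1$, where $c_j\in K$ and $d_j=1-c_j^2\ne0$. Suppose that $d_1d_j$ is not a square in $K$ for any $j\ne1$. If $\prod_j\Lambda_j^{m_j}$ is a root of unity, then so is $\Lambda_1^{m_1}$.

*Proof.* After raising to a power we may assume that the product is 1. Let $G$ be the Galois group of $K(\Lambda_1,\dots,\Lambda_n)/K$. Then $g\Lambda_j=\Lambda_j^{\chi_j(g)}$, where $\chi_j:G\to\{\pm1\}$ is the character attached to $\sqrt{-d_j}$. By hypothesis $\chi_j\ne\chi_1$ for $j\neq1$. Apply $g$ to the relation, raise it to the power $\chi_1(g)$, and multiply over $g\in G$. Orthogonality of characters leaves $\Lambda_1^{|G|m_1}=1$. ∎

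For a number field $F$, let $F^c$ be the field obtained by adjoining all roots of unity. We use two published results on the torus $\mathbb G_m^n$.

- **Laurent [14].** The Zariski closure of a set of torsion points is a finite union of torsion cosets, that is, translates of subtori by torsion points.
- **Dvornicich–Zannier [12, Theorem 1].** Let $W\to\mathbb G_m^n$ be a dominant morphism of finite degree from an irreducible variety, all defined over $F^c$. If a Zariski-dense set of torsion points lifts to $W(F^c)$, then the morphism is birationally equivalent to an isogeny of $\mathbb G_m^n$.

The second result has the following consequence.

$(\ast)$ *Let $h\ne0$ be a Laurent polynomial over $F^c$ whose values at a Zariski-dense set of torsion points are squares in $F^c$. Then every component of its zero divisor in the torus has even multiplicity.*

Otherwise the variety $y^2=h$ is irreducible, and the theorem shows that $h$ becomes a square after composition with an isogeny. This is impossible, since isogenies are surjective and unramified.

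**Lemma A2:** Let $f(z)=A+Bz+B'z^{-1}$ with $A,B,B'\in F^\times$. Suppose that $f$ has two distinct zeros, neither a root of unity. Then $f(z)$ is a square in $F^c$ for only finitely many roots of unity $z$. Moreover, only finitely many pairs of roots of unity $(z,w)$ have $f(z)\ne f(w)$ and $f(z)f(w)$ a square in $F^c$.

*Proof.* The first claim is $(\ast)$ for $h=f$. For the second, suppose there are infinitely many pairs. By Laurent's theorem they are dense in some torsion coset of positive dimension. This coset is not $\mathbb G_m^2$, by $(\ast)$ for $h=f(z)f(w)$. It therefore has the form $y\mapsto(\eta y^j,\eta'y^l)$, with $\gcd(j,l)=1$ and roots of unity $\eta,\eta'$.

Apply $(\ast)$ to $f(\eta y^j)f(\eta'y^l)$. The two factors are nonzero and have exactly $2|j|$ and $2|l|$ zeros, all simple. So they have the same zeros. Then $|j|=|l|=1$ and the factors are proportional. Both have constant term $A\ne0$, so they are equal. This contradicts $f(z)\ne f(w)$. ∎

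*Proof of Theorem 1.* Put $u=e^{i\zeta}$. For each $\alpha\in\mathcal A$ choose $\omega\in2\pi\mathbb Q$ with $\cos\alpha=a\cos(\omega-\zeta)$, and let $z_\alpha=e^{2i\omega}$. Then

$$1-\cos^2\alpha=f_{a,u}(z_\alpha),\qquad f_{a,u}(z)=1-\frac{a^2}2-\frac{a^2}4\left(\frac z{u^2}+\frac{u^2}z\right).$$

The zeros of $f_{a,u}$ are $u^2e^{\pm2y_0}$, where $\cosh y_0=1/a$. They are distinct and off the unit circle, and the three coefficients are nonzero. These properties survive a small complex perturbation of $(a,u)$.

We first reduce to algebraic parameters $(a',u')$ close to $(a,u)$.

- If $u$ is algebraic, put $u'=u$. Otherwise take an algebraic $u'$ near $u$ with $|u'|\ne1$.
- If $a$ is transcendental over $\bar{\mathbb Q}(u)$, take any algebraic $a'$ near $a$. Otherwise $a$ is a simple root of its minimal polynomial over $\bar{\mathbb Q}(u)$. Substitute $u'$ for $u$ in that polynomial and let $a'$ be the nearby root.

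This defines a $\bar{\mathbb Q}$-algebra homomorphism $\bar{\mathbb Q}[a,u^{\pm1}]\to\bar{\mathbb Q}$. The numbers $e^{\pm i\alpha}$ are integral over this ring, so the homomorphism extends to them. Let $\Lambda_\alpha$ be the image of $e^{i\alpha}$. Put $F=\mathbb Q(a',u')$, $K=F^c$ and $f=f_{a',u'}$. Then $\Lambda_\alpha$ is a root of $X^2-2c_\alpha X+1$, with $c_\alpha\in K$ and $1-c_\alpha^2=f(z_\alpha)\neq0$.

We have $f_{a,u}(z)=f_{a,u}(w)$ exactly when $z=w$ or $zw=u^4$. For roots of unity $z,w$, this condition is unchanged when $u$ is replaced by $u'$. Hence distinct $\alpha$ have distinct values $f(z_\alpha)$.

Let $\mathcal E$ consist of those $\alpha$ for which $f(z_\alpha)$ is a square in $K$, or $f(z_\alpha)f(z_{\alpha'})$ is a square for some $\alpha'\ne\alpha$. This set is finite by Lemma A2.

Now suppose $\sum m_\alpha\alpha\in\pi\mathbb Q$. Then $\prod\Lambda_\alpha^{m_\alpha}$ is a root of unity. If $\alpha\notin\mathcal E$ and $m_\alpha\ne0$, Lemma A1 shows that $\Lambda_\alpha$ is a root of unity, so it lies in $K$. Since $i\in K$, this makes $f(z_\alpha)$ a square in $K$, a contradiction.

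Finally, let $a$ be transcendental over $\mathbb Q(u)$. Work without specialization in $K=\overline{\mathbb Q(u)}(a)$. The numbers $1-a^2\cos^2(\omega-\zeta)$ attached to distinct $\alpha$ are pairwise coprime squarefree polynomials in $a$. They are nonconstant unless $\alpha=\pi/2$. The same argument applies with $\mathcal E\subset\{\pi/2\}$. ∎

*Proof of Corollary 1.* The average of $(-1)^{jt}e^{it\sum m_\alpha\alpha}$ tends to 1 if $j\pi+\sum m_\alpha\alpha\in2\pi\mathbb Z$, and to 0 otherwise. By Theorem 1 the limit is 0 whenever $m_\alpha\ne0$ for some $\alpha\notin\mathcal E$. These limits are the Fourier coefficients of the stated law. Averaging each independent term of (2) gives (3). ∎

## Appendix B: Counting near-resonances

We follow the strategy of Pila and Zannier [15], which combines point counting with a description of the algebraic arcs in an analytic set. Fix signs $\delta_1,\dots,\delta_n\in\{\pm1\}$ and put

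$$\Phi(\mathbf p)=\sum_i\delta_i\alpha(p_i),\qquad X=\{\mathbf p\in[-\tfrac\pi2,\tfrac\pi2]^n:\ \sin\Phi(\mathbf p)=0\}.$$

Call $\mathbf p$ *reduced* if there is no pair $i,j$ with $\delta_i=-\delta_j$ and $p_i=\pm p_j$. Let $X^{\rm alg}$ be the union of the connected semialgebraic subsets of $X$ of positive dimension.

**Lemma B1:** No point of $X^{\rm alg}$ is reduced.

*Proof.* By Nash curve selection [16], every point of $X^{\rm alg}$ lies in the closure of a nonconstant real-analytic algebraic arc $\mathbf p(y)$ in $X$. The non-reduced points form a closed set, so it suffices to treat such an arc.

The functions $y,p_1,\dots,p_n$ extend meromorphically to a compact connected Riemann surface $\mathcal C$. Remove their poles, and let $\mathcal M$ be the field of meromorphic functions on the remaining surface. Put $d_i=1-a^2\cos^2p_i\in\mathcal M$.

*Claim: if $d_id_j$ is a square in $\mathcal M$ and $p_i,p_j$ are not both constant, then $p_j=\pm p_i+\pi l$ for an integer $l$.*

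Choose a pole of one of the two functions. Label them so that $p_i$ has a pole there, of order at least that of $p_j$. On a local branch we can write $p_j=h(p_i)$, where $h$ is a convergent Puiseux series at infinity of degree at most 1. In particular $h'$ has a finite limit $\mu$ at infinity.

The zeros of $1-a^2\cos^2p$ are simple and form the set $\Omega=\pm iy_0+\pi\mathbb Z$. Let $q_l=iy_0+\pi l$ with $l$ large. At the point of the branch where $p_i=q_l$, the function $d_i$ has a simple zero. Hence $d_j$ also vanishes there, and $h(q_l)\in\Omega$.

The differences $h(q_{l+1})-h(q_l)$ tend to $\pi\mu$ and lie in the closed discrete set $\Omega-\Omega$. So they eventually equal $\pi\mu$. Thus $p_j-\mu p_i$ takes one value $\mu_0$ at infinitely many points of $\mathcal C$, and is therefore constant. Both functions are real on the arc and $p_i$ is nonconstant, so $\mu$ and $\mu_0$ are real. Now $\mu q_l+\mu_0\in\Omega$ forces $\mu=\pm1$ and $\mu_0\in\pi\mathbb Z$. This proves the claim.

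The function $\Phi$ is constant on the arc. Differentiating gives

$$\sum_i\delta_i\,\frac{a\,p_i'\sin p_i}{\sqrt{d_i}}=0 .$$

Square roots of elements in different square classes of $\mathcal M$ are linearly independent over $\mathcal M$. So the terms in each square class sum to zero separately.

Take the class of some $d_i$ with $p_i$ nonconstant. By the claim, every $j$ in this class has $|p_j|=|p_i|$ on the arc, and hence $\alpha(p_j)=\alpha(p_i)$. Since $\alpha(p_i)$ is nonconstant, the signs $\delta_j$ in the class sum to zero. One of them is therefore $-\delta_i$. ∎

We use the following extension of the Pila–Wilkie theorem [17].

- **Habegger [13, Theorem 2].** Let $X\subset\mathbb R^n$ be closed and definable in a polynomially bounded o-minimal structure, and let $\varepsilon>0$. There are $C\ge1$ and $\vartheta\in(0,1]$ such that the following holds for all $\mu\ge1/\vartheta$ and $H\ge1$. At most $CH^\varepsilon$ rational points of height at most $H$ lie within $H^{-\mu}$ of $X$ but not within $H^{-\vartheta\mu}$ of $X^{\rm alg}$.

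Our set $X$ is the zero set of an analytic function on a compact cube. It is thus definable in $\mathbb R_{\rm an}$, which is such a structure [18].

**Lemma B2:** Suppose that $\zeta/\pi$ is not Liouville. For every $\varepsilon>0$ there is $\lambda_0$ such that only $O(N^\varepsilon)$ reduced points $\mathbf p\in\mathcal P_N^n$ satisfy $|\sin\Phi(\mathbf p)|<N^{-\lambda_0}$.

*Proof.* By hypothesis there is $B\ge0$ such that $\operatorname{dist}(2M\zeta/\pi,\mathbb Z)$ is always either 0 or at least $N^{-B}$. For $p,p'\in\mathcal P_N$, each of $|p\pm p'|$ is therefore either 0 or at least $\pi N^{-B-1}$. By Lemma B1, a reduced point of $\mathcal P_N^n$ has distance at least $N^{-B-1}$ from $X^{\rm alg}$.

In the coordinates $(p_i+\zeta)/\pi$, the points of $\mathcal P_N^n$ are rational of height at most $H=C_1N$, for a constant $C_1\ge1$. Choose $\mu$ with $\vartheta\mu\ge B+2$. For large $N$, no reduced point is within $H^{-\vartheta\mu}$ of $X^{\rm alg}$.

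If $X$ is empty, then $|\sin\Phi|$ is bounded below and there is nothing to prove. Otherwise the Łojasiewicz inequality [18] gives $\operatorname{dist}(\mathbf p,X)\le C_2|\sin\Phi(\mathbf p)|^\varrho$ on the cube, for some $\varrho>0$. Take $\lambda_0>\mu/\varrho$. For large $N$, all the points in question lie within $H^{-\mu}$ of $X$. Habegger's theorem bounds their number. ∎

*Proof of Theorem 2.* Each quasi-energy comes from at most four values of $k$. By (1) and (2), every variable in the theorem therefore has the form

$$M^{-1/2}\sum_{\alpha\in\mathcal A_N}\sum_{\delta=\pm1}A(\delta,\alpha)\,e^{2i\delta t'\alpha},$$

with uniformly bounded coefficients $A$. In (a) we take $t'=t$. In (b) we take $t'=\lfloor t/2\rfloor$ and absorb the fixed parity into $A$. In both cases $t'$ is uniform on at least $\lfloor T/2\rfloor$ consecutive integers.

Expand a product of $n$ such variables. Each tuple $(\delta_i,\alpha_i)_{i\le n}$ contributes $M^{-n/2}$ times a bounded coefficient times $\mathbb E\,e^{2it'\Phi}$, where $\Phi=\sum\delta_i\alpha_i$. From the tuple, delete pairs with equal $\alpha$ and opposite signs until a reduced tuple of length $l$ remains. This does not change $\Phi$. Choose $\lambda_0$ so that Lemma B2 holds for all lengths up to $n$ and all signs. There are three kinds of tuples.

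*Tuples with $|\sin\Phi|\ge N^{-\lambda_0}$.* Summing the geometric series gives $\mathbb E\,e^{2it'\Phi}=O(N^{\lambda_0}/T)$. Their total contribution is $O(N^{n/2+\lambda_0}/T)$. This is $O(1/N)$ if we take $\lambda=\lambda_0+n/2+1$.

*Other tuples with $l\ge1$.* By Lemma B2 there are $O(N^\varepsilon)$ choices for the reduced part. There are $O(M^{(n-l)/2})$ choices for the deleted pairs. Their total contribution is $O(N^{-1/2+\varepsilon})$.

*Tuples with $l=0$.* Here $\Phi=0$. These tuples give exactly the moment for independent uniform angles. Only $O(M^{n/2-1})$ of them contain the same $\alpha$ four or more times, and the others have a unique pairing. Their sum is therefore Wick's formula for the Gaussian moment, up to $O(1/M)$.

This proves case 2. For $T=\infty$, only tuples with $\Phi\in\pi\mathbb Z$ contribute. Every quasi-energy in a reduced tuple has a nonzero total coefficient, so it lies in $\mathcal E$ by Theorem 1. Hence there are $O(1)$ reduced parts, for any $\zeta$. The same argument proves case 1. ∎

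## Appendix C: Calculating the covariances

Let $\langle\cdot\rangle$ denote the mean over $p\in(-\pi/2,\pi/2)$. With $\gamma=(1-b)/(1+b)$,

$$e^{2i\nu}=\frac{e^{2ip}-\gamma}{1-\gamma e^{2ip}} .$$

The mean value property gives $\langle e^{2il\nu}\rangle=(-\gamma)^l$ for $l\ge0$. Hence

$$\langle\cos^2\nu\rangle=c,\qquad\langle\sin^2\nu\rangle=s,\qquad\langle\cos^2\nu\sin^2\nu\rangle=m. \tag{C1}$$

Let $f$ be analytic and $\pi$-periodic, and let $l$ be even. The sum $M^{-1}\sum_{p\in\mathcal P_N}e^{ilp}f(p)$ retains only the Fourier modes $e^{2ijp}$ of $f$ with $2j+l\in2M\mathbb Z$. These coefficients decay exponentially, so

$$\frac1M\sum_pf(p)=\langle f\rangle+O(e^{-c_fM}),\qquad\frac1M\sum_pe^{ilp}f(p)\to0\ \text{ if }\operatorname{dist}(l,2M\mathbb Z)\to\infty, \tag{C2}$$

with $c_f>0$. Gaussian laws are determined by their moments. By Theorem 2, it therefore suffices to find the limiting covariances.

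*Proof of Corollary 2.* Here $\mathbf w_k=(r_1,r_2,r_3)/N$. The limit of $\bar{\mathbf r}$ follows from (C1) and (C2). Put

$$\mathbf e=(-\sin\nu,\cos\nu,0),\qquad \mathbf e_3=(0,0,1),\qquad w=r_2\cos\nu-r_1\sin\nu .$$

A point $p\in\mathcal P_N$ contributes $\mathbf u/M$ to $\mathbf u_{\alpha(p)}$ and $\mathbf v/M$ to $\mathbf v_{\alpha(p)}$, where

$$\mathbf u=w\mathbf e+r_3\mathbf e_3,\qquad\mathbf v=r_3\mathbf e-w\mathbf e_3 .$$

For asymmetric $N$, expression (4) tends to

$$\tfrac12\left\langle(w^2+r_3^2)(\mathbf e\mathbf e^{\mathsf T}+\mathbf e_3\mathbf e_3^{\mathsf T})\right\rangle .$$

For symmetric $N$, the contributions of $p$ and $-p$ add. Only the even parts remain:

$$\mathbf u^+=(r_1\sin^2\nu,\ r_2\cos^2\nu,\ r_3),\qquad\mathbf v^+=(0,\ r_3\cos\nu,\ -r_2\cos\nu).$$

Expression (4) then tends to $\langle\mathbf u^+\mathbf u^{+\mathsf T}+\mathbf v^+\mathbf v^{+\mathsf T}\rangle$. Evaluating both limits with (C1) gives the stated matrices. ∎

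*Proof of Corollary 3.* Label the accessible sites by integers $x\equiv t\pmod2$, taken modulo $2M$. For such $x$, the function $e^{iqx}V(q)^t$ is $\pi$-periodic in $q$. Hence

$$\sqrt M\,e^{-i\zeta x}\Psi_t(x)=(G_0+iG_1\tau_1+G_2\tau_2)\chi,$$

$$(G_0,G_1,G_2)=M^{-1/2}\sum_{p\in\mathcal P_N}e^{ipx}\,(\cos t\alpha,\ \cos\nu\sin t\alpha,\ i\sin\nu\sin t\alpha).$$

The $G_j$ are sums of the form treated in the proof of Theorem 2, so its conclusion applies to them.

Let $N$ be asymmetric and replace the angles by independent ones. The covariances $\mathbb E\,G_j(x)\overline{G_l(x')}$ and $\mathbb E\,G_j(x)G_l(x')$ are sums of the type (C2), with frequencies $x-x'$ and $x+x'$ respectively. The functions $f$ that occur are constant multiples of $1$, $\cos^2\nu$, $\sin^2\nu$ and $\cos\nu\sin\nu$.

Take $x'=x$ with $\operatorname{dist}(x,M\mathbb Z)\to\infty$. By (C1) and (C2), the $G_j$ tend to independent circular complex Gaussians with $\mathbb E|g_j|^2=\frac12,\frac c2,\frac s2$. With $\rho_0=|\chi\rangle\langle\chi|$, the limiting amplitude is a circular Gaussian vector with covariance

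$$\tfrac12(\rho_0+c\,\tau_1\rho_0\tau_1+s\,\tau_2\rho_0\tau_2)=\tfrac12(I+\mathbf r_\infty\cdot\boldsymbol\tau).$$

Diagonalizing this matrix gives (5).

Let $N$ be symmetric and combine $p$ with $-p$. Up to $O(M^{-1/2})$,

$$(G_0,G_1,G_2)=\frac2{\sqrt M}\sum_{0<p<\pi/2}(\cos px\cos t\alpha,\ \cos px\cos\nu\sin t\alpha,\ -\sin px\sin\nu\sin t\alpha). \tag{C3}$$

These sums are real. Their covariances again involve only the frequencies $x\pm x'$, and the limit at one site is the triple $(g_0,g_1,g_2)$ of (6). For real $g_j$ the Pauli relations give

$$\|(g_0+ig_1\tau_1+g_2\tau_2)\chi\|^2=g_0^2+g_1^2+g_2^2+2g_2(r_2g_0+r_3g_1).$$

This equals (6), because $r_1^2+r_2^2+r_3^2=1$.

It remains to treat

$$\Delta(t)=\frac1M\sum_x\big(1-MP_t(x)\big)_+ .$$

For all but $o(M^2)$ pairs of accessible sites $x,x'$, the numbers $2x$, $2x'$ and $x\pm x'$ are at distance at least $\sqrt M$ from $2M\mathbb Z$. Along any sequence of such pairs the cross-covariances vanish by (C2). So $(MP_t(x),MP_t(x'))$ tends to two independent copies of $Y$. The function $y\mapsto(1-y)_+$ is bounded and continuous on $[0,\infty)$. It follows that $\mathbb E\Delta\to\mathbb E(1-Y)_+$ and $\operatorname{Var}\Delta\to0$. Finally, $\mathbb E(1-Y)_+=\frac12\mathbb E|Y-1|$ since $\mathbb EY=1$. ∎

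For the Hadamard walk with odd $N$, site 0 has label $x=0$ at even times and $x=N$ at odd times. At $x=0$, equation (C3) gives $G_2=0$, and $G_0,G_1$ are uncorrelated with limiting variances $1$ and $c$. At $x=N$ we have $\cos pN=0$ on $\mathcal P_N$. So only $G_2$ survives, with limiting variance $s$. This gives the two laws quoted in Section III B.

## Appendix D: Calculating the relations on prime cycles

Let $N$ be an odd prime and put

$$D_j=8(1-\cos^2\beta_j)=6+2\cos\frac{2\pi j}N .$$

The $D_j$ are the conjugates of one algebraic integer of $L=\mathbb Q(\cos(2\pi/N))$. Factoring $x^N-y^N$ at $x,y=1\pm\sqrt2$ shows that their norm is the Pell number

$$\Pi_N=\prod_jD_j=\frac{(1+\sqrt2)^N-(1-\sqrt2)^N}{2\sqrt2}.$$

The number $2\Pi_N^2-1$ is the square of the integer $\frac12[(1+\sqrt2)^N+(1-\sqrt2)^N]$. In particular $\Pi_N$ is odd. It is also prime to $N$, since $D_j\equiv8$ modulo $1-e^{2\pi i/N}$.

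Ljunggren [19] proved that $x^2+1=2y^4$ has positive integer solutions only for $y=1$ and $y=13$. The Pell numbers increase, and $\Pi_1=1$, $\Pi_7=13^2$. So for $N\ne7$, some prime $\ell\nmid2N$ divides $\Pi_N$ to an odd power.

Fix $j$. Taking norms shows that $D_j$ has odd valuation at some prime of $L$ above $\ell$. For $j'\ne j$, the difference $D_j-D_{j'}$ divides $N^2$, so this prime does not divide $D_{j'}$. The field $K=\mathbb Q(e^{2\pi i/(8N)})$ contains every $\cos\beta_j$ and is unramified at $\ell$. Hence $D_jD_{j'}$ is not a square in $K$.

By Lemma A1, a relation $\sum m_j\beta_j\in\pi\mathbb Q$ with $m_j\ne0$ would make $e^{i\beta_j}$ a root of unity. Then $4\cos^2\beta_j=1-\cos(2\pi j/N)$ would be an algebraic integer. Its norm is $N/2^{(N-1)/2}$, so this is impossible. This proves the first part of Theorem 3.

For $N=7$, let $z=e^{2\pi i/7}$. The Gauss sum $z+z^2+z^4=(-1+i\sqrt7)/2$ gives

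$$e^{i\phi}=1+\tfrac12(z+z^2+z^4).$$

Multiply by $z^h$ for $h=1,2,4$ and take real parts. Using $1+z+\dots+z^6=0$, we obtain

$$\cos\left(\frac{2\pi h}7+\phi\right)=-\cos^2\frac{3\pi h}7 .$$

On the other hand, $\cos2\beta_j=-\cos^2(\pi j/7)$ with $0<2\beta_j<\pi$, and $0<\phi<\pi/4$. The values $h=2,4,1$ give the formulas for $\beta_1,\beta_2,\beta_3$ respectively. ∎
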